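# Inference in Linear Measurement Error Models with Many Error-Prone Covariates: A Sharp Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We study inference on a regression coefficient when the number $q$ of covariates measured with error may be proportional to the sample size $n$. Neither the coefficients nor the covariance of these covariates need be sparse. The model may also contain $p\gg n$ precisely measured covariates with sparse effects. We show that the problem is governed by $q_*=\sum_j r_j^{-2}$, where the $r_j$ are the eigenvalues of the reliability matrix. If $q_*/n$ stays below one, a degrees-of-freedom adjustment of the corrected score gives asymptotically normal estimators and valid tests and confidence intervals, without normality assumptions. For normal data, the variance is the classical one with $n$ replaced by $n-q_*$, and we prove that this is the exact local minimax risk. If $q_*\ge n$, no procedure attains the root-$n$ rate. The loss is polynomial in $n$ when $q_*/n$ stays above one.

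## 1 Introduction

Many studies record a large number of covariates imprecisely, such as nutrient intakes, biomarkers or questionnaire scores. Consider the model

$$Y_i=X_i^T\beta_0+Z_i^T\gamma_0+\epsilon_i,\qquad W_i=X_i+U_i, \tag{1}$$

where $X_i\in\mathbb R^q$ is observed only through $W_i$, and $Z_i\in\mathbb R^p$ is observed exactly. For fixed dimensions the theory is classical (Fuller, 1987; Carroll et al., 2006). For sparse high-dimensional coefficients, estimation was studied by Loh and Wainwright (2012), Belloni, Rosenbaum and Tsybakov (2017) and Datta and Zou (2017), among others.

For inference, Li, Li and Ma (2020) combined the corrected score of Nakamura (1990) with the decorrelation of Ning and Liu (2017). They treated fixed $q$ and $p\gg n$, and raised the problems of letting $q$ diverge and of weakening the sparsity of the decorrelation vector. Belloni, Chernozhukov and Kaul (2017) allow many error-prone covariates when the coefficients and the decorrelation vector are both sparse. Kim and Song (2026) allow approximate sparsity and replicated measurements. Cui et al. (2024) allow one dense nuisance vector, with a single error-prone covariate. These results do not say how many error-prone covariates a sample can support when nothing about them is sparse.

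We answer this question exactly. Let $r_1,\dots,r_q\in(0,1]$ be the eigenvalues of the reliability matrix $\operatorname{cov}(W_i)^{-1}\operatorname{cov}(X_i)$ (Gleser, 1992), and put

$$q_*=\sum_{j=1}^q r_j^{-2},\qquad \rho=q_*/n. \tag{2}$$

We construct root-$n$ tests and intervals whenever $\rho$ stays below one. We prove that none exist in the normal model when $\rho\ge1$. Below the threshold, the local minimax risk in the normal model is

$$\frac{\text{classical asymptotic variance}}{n-q_*},$$

and our estimator attains it. Thus a covariate of reliability $r$ costs $r^{-2}$ observations. With $n=1000$ and $300$ covariates of reliability $0.7$, the effective sample size is about $388$, and the threshold is reached at $490$ covariates. In contrast, the usual corrected score is in general invalid once $q\gg\sqrt n$.

Several earlier ideas are related to ours. Without measurement error $q_*=q$, and inference with proportionally many covariates was studied by Cattaneo, Jansson and Newey (2018); see Lu (2026) for estimation rates in dense error-free regression. Small-sample modifications of the correction go back to Fuller (1980). Our adjustment is also akin to those for many instruments (Bekker, 1994), for the debiased Lasso (Bellec and Zhang, 2022), and in G-estimation (Mestre, 2008). For isotropic errors, $\rho<1$ is the condition under which a spiked eigenvalue separates from the bulk (cf. Baik and Silverstein, 2006). Bai, Miao and Pan (2007) proved a central limit theorem for quadratic forms in a sample resolvent. Those random matrix results concern particular statistics, whereas our lower bound covers all estimators. The efficiency theory of Koltchinskii (2021) for covariance functionals assumes dimension at most $n^\alpha$ with $\alpha<1$, where the classical variance is still attainable.

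Section 2 describes the model and the method, and Section 3 states the theory. The proofs are in the appendices.

**Notations and Preliminaries.** We write $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Frobenius and nuclear norms. Positive constants $c,C$ may change from line to line. We use Burkholder's inequality, Bernstein's inequality for martingales, the martingale central limit theorem (Hall and Heyde, 1980), standard sub-Gaussian norm bounds (Vershynin, 2018), and three further facts.

* **(F1)** Let $\xi$ have independent standardized coordinates with bounded sub-Gaussian norms and fourth cumulants $\kappa_j$. Then $\xi^T\Lambda\xi-\operatorname{tr}\Lambda$ has sub-exponential norm at most $C\|\Lambda\|_F$ (Rudelson and Vershynin, 2013). For symmetric matrices, $\operatorname{cov}(\xi^T\Lambda\xi,\xi^T\Lambda'\xi)=2\operatorname{tr}(\Lambda\Lambda')+\sum_j\kappa_j\Lambda_{jj}\Lambda'_{jj}$.
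* **(F2)** An $L$-Lipschitz function $f$ of a standard normal vector satisfies $Ee^{f-Ef}\le e^{L^2/2}$.
* **(F3)** In a regular one-parameter model with Fisher information at most $\mathcal I$, the quadratic Bayes risk under the prior density $h_0^{-1}\cos^2\{\pi h/(2h_0)\}$ on $[-h_0,h_0]$ is at least $(\mathcal I+\pi^2/h_0^2)^{-1}$ (Gill and Levit, 1995).

## 2 Model Setup and Proposed Method

### 2.1 Model Specification

We observe $n$ independent centered copies of $(Y_i,W_i,Z_i)$ from (1), and stack them in $Y$, $W$ and $Z$. Write $\Sigma=\operatorname{cov}(X_i)$, $D=\operatorname{cov}(U_i)$ and $\Gamma=\Sigma+D$. The target is $\psi_0=a^T\beta_0$ for a given unit vector $a$.

The matrix $D$ is known and may be singular. A precisely measured covariate can therefore be placed in $X_i$ if its coefficient is of interest or is not part of a sparse signal. This covers a treatment effect adjusted for many mismeasured confounders. The block $Z_i$ may be absent.

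Define the decorrelation vector, and two scalar variables, by

$$\binom{\omega_X}{\omega_Z}=\operatorname{cov}\binom{X_i}{Z_i}^{-1}\binom a0,\qquad V_i=W_i^T\omega_X+Z_i^T\omega_Z,\qquad e_i=\epsilon_i-U_i^T\beta_0 .$$

Put

$$\sigma_0^2=\operatorname{var}(V_ie_i),\qquad \sigma_G^2=E(V_i^2)E(e_i^2)+\{E(V_ie_i)\}^2 .$$

Here $\sigma_0^2$ is the asymptotic variance of the corrected score estimator in fixed dimension. For normal data, $\sigma_0^2=\sigma_G^2$.

**Assumption 1.** For a constant $K\ge1$:

1. $(X_i,Z_i,U_i,\epsilon_i)$ is a linear function of a vector $\xi_i\in\mathbb R^m$ whose coordinates are independent, with mean 0, variance 1 and sub-Gaussian norm at most $K$. The three blocks $(X_i,Z_i)$, $U_i$ and $\epsilon_i$ are uncorrelated.
2. The eigenvalues of the covariance matrix of $(X_i,Z_i)$ lie in $[1/K,K]$. Moreover, $\|D\|$, $\|\beta_0\|$ and $\sigma_\epsilon^2=\operatorname{var}(\epsilon_i)$ are at most $K$, and $\sigma_0^2\ge1/K$.
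3. If $Z_i$ is present, $\gamma_0$ and $\omega_Z$ have at most $s\ge1$ nonzero entries, and $s\log(p\vee n)=o(\sqrt n)$.

Part 1 is the model of Bai and Saranadasa (1996), with $m$ unrestricted. It is more restrictive on the design than the assumption of Li, Li and Ma (2020). No sparsity is required of $\beta_0$, $\omega_X$, $\Sigma^{-1}$ or $D$.

### 2.2 Adjusted Corrected Score Function

For $t>0$ consider

$$S_t(\beta,\gamma)=\frac1t\binom{W^T}{Z^T}(Y-W\beta-Z\gamma)+\binom{D\beta}{0}.$$

The usual corrected score has $t=n$. Let $R(t)=(W^TW-tD)^{-1}$ and $H(t)=WR(t)W^T$. If $\mu_1,\dots,\mu_q$ are the eigenvalues of $(W^TW)^{-1}D$, then

$$\operatorname{df}(t):=\operatorname{tr}H(t)=\sum_{j=1}^q\frac1{1-t\mu_j}. \tag{3}$$

On the interval of $t\ge0$ where $W^TW-tD$ is positive definite, $t+\operatorname{df}(t)$ increases from $q$ to infinity. We define $\hat t$ as the unique root in this interval of

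$$t+\operatorname{df}(t)=n, \tag{4}$$

and write $\hat R=R(\hat t)$ and $\hat H=H(\hat t)$.

To motivate (4), omit $Z$. The root of $S_t$ differs from $\beta_0$ by $\sum_iRW_ie_i+tRD\beta_0$. We have $RW_i=(1-H_{ii})R_{-i}W_i$, where $R_{-i}$ leaves out observation $i$, and $E(W_ie_i)=-D\beta_0$. The bias is therefore roughly $\{t-n+\operatorname{df}(t)\}RD\beta_0$.

### 2.3 Initial Estimators

Profiling out $\beta$ leads to

$$\hat G=Z^T(I-\hat H)Z/\hat t,\qquad \hat g=Z^T(I-\hat H)Y/\hat t,\qquad \hat h=-Z^TW\hat Ra .$$

With $\lambda=C_\lambda\{\log(p\vee n)/n\}^{1/2}$, we use the Dantzig selectors (Candès and Tao, 2007)

$$\hat\gamma\in\arg\min\{\|\gamma\|_1:\|\hat G\gamma-\hat g\|_\infty\le\lambda\},\qquad \hat\omega_Z\in\arg\min\{\|w\|_1:\|\hat Gw-\hat h\|_\infty\le\lambda\}. \tag{5}$$

The components belonging to $X$ are not penalized:

$$\hat\beta=\hat RW^T(Y-Z\hat\gamma),\qquad \hat\omega_X=\hat R(\hat ta-W^TZ\hat\omega_Z). \tag{6}$$

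### 2.4 Algorithm

1. Solve (4), and set $\hat\rho=1-\hat t/[n\{1+\operatorname{df}'(\hat t)\}]$.
2. Compute (5) and (6).
3. Form the one-step estimator
$$\hat\psi=a^T\hat\beta+(\hat\omega_X^T,\hat\omega_Z^T)S_{\hat t}(\hat\beta,\hat\gamma)=a^T\hat\beta+\hat\omega_Z^T(\hat g-\hat G\hat\gamma).$$
4. With $\hat V=W\hat\omega_X+Z\hat\omega_Z$ and $\hat e=Y-W\hat\beta-Z\hat\gamma$, compute
$$\hat m_{jl}=\frac1n\sum_i\Big(\frac{n\hat V_i}{\hat t}\Big)^j\Big(\frac{n\hat e_i}{\hat t}\Big)^l,\qquad \hat\sigma^2=\hat m_{22}-\hat m_{11}^2-\hat\rho\,(\hat m_{20}\hat m_{02}+\hat m_{11}^2).$$

If a step is undefined, the output is set arbitrarily. Without $Z$, the estimator is simply $a^T(W^TW-\hat tD)^{-1}W^TY$ and has no tuning parameter.

## 3 Theory for Tests and Confidence Intervals

### 3.1 Inference Below the Threshold

**Theorem 1.** *Suppose that Assumption 1 holds, that $\rho\le1-1/K$, and that $C_\lambda$ is a sufficiently large constant depending on $K$. Then*

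$$\frac{\sqrt n(\hat\psi-\psi_0)}{\sigma}\to N(0,1)\ \text{ in distribution},\qquad \sigma^2=\sigma_0^2+\frac{\rho}{1-\rho}\,\sigma_G^2 .$$

*Moreover, $\hat\rho-\rho\to0$ and $\hat\sigma^2/\sigma^2\to1$ in probability.*

The theorem holds along every sequence of models satisfying its conditions, so the convergence is uniform. Slutsky's theorem gives the following.

**Corollary 1.** *Under the conditions of Theorem 1, let $T_n=\sqrt n(\hat\psi-\psi^*)/\hat\sigma$. If $\psi_0=\psi^*+h/\sqrt n$ with $h$ fixed, then $T_n-h/\sigma\to N(0,1)$. The interval $\hat\psi\pm z_{1-\alpha/2}\hat\sigma/\sqrt n$ has asymptotic coverage $1-\alpha$.*

**Remark 1.** The adjustment is needed. Omit $Z$, and let $q\to\infty$ with $q=o(n)$. The usual corrected estimator of $\psi_0$ exceeds $\hat\psi$ by

$$(n-\hat t)\,a^TR(n)D\hat\beta=n^{-1}\Big(\sum_jr_j^{-1}\Big)\{\omega_X^TD\beta_0+o_P(1)\},$$

since $\|nR(n)-\Sigma^{-1}\|$ and $\|\hat\beta-\beta_0\|$ tend to zero. If $\omega_X^TD\beta_0$ stays away from zero, the usual interval has vanishing coverage once $q\gg\sqrt n$.

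### 3.2 Efficiency and Impossibility

For the lower bound, let $Z$ be absent and let $X_i,U_i,\epsilon_i$ be independent and normal, with $D$ known. Fix a center $(\beta_0,\Sigma,\sigma_\epsilon^2)$, which may depend on $n$, and evaluate $\rho$ and $\sigma_G^2$ there. Let $\mathcal N_\delta$ consist of all $(\beta,\Sigma',\sigma_\epsilon'^2)$ with

$$\|\beta-\beta_0\|\le\delta,\qquad\|\Sigma'-\Sigma\|\le\delta,\qquad|\sigma_\epsilon'^2-\sigma_\epsilon^2|\le\delta .$$

Define $\mathcal R_n(\delta)=\inf_T\sup_{\mathcal N_\delta}E(T-a^T\beta)^2$. The infimum is over all estimators, including those that know the center.

**Theorem 2.** *Suppose that the center satisfies part 2 of Assumption 1, that $\sigma_\epsilon^2\ge1/K$, and that $2\le q\le Kn$. For each fixed $0<\delta\le1/(2K)$ there is $c_0>0$ such that, with $L=\lfloor c_0\log n\rfloor$,*

$$\mathcal R_n(\delta)\ge\{1-o(1)\}\,\frac{\sigma_G^2}{n}\sum_{j=0}^{L}\rho^j .$$

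*Every interval with coverage at least $1-\alpha>1/2$ on $\mathcal N_\delta$ has, for large $n$, maximal expected length at least $c_\alpha\sigma_G(n^{-1}\sum_{j\le L}\rho^j)^{1/2}$, where $c_\alpha>0$.*

**Corollary 2.** *Under the conditions of Theorem 2:*

*(a) If $\rho\le1-1/K$, then*

$$\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\Big|\frac{(n-q_*)\,\mathcal R_n(\delta)}{\sigma_G^2}-1\Big|=0,$$

*and $\hat\psi$, truncated to $[-2K,2K]$, attains this risk.*

*(b) If $\liminf\rho\ge1$, then $n\mathcal R_n(\delta)\to\infty$, and no valid interval has length of order $n^{-1/2}$. If $\rho\ge1$, then $\mathcal R_n(\delta)\ge c\log n/n$ for large $n$.*

*(c) If $\rho\ge1+1/K$, then $\mathcal R_n(\delta)\ge n^{-1+c}$ for large $n$.*

The obstruction thus occurs around every center, including $\beta_0=0$, and for every direction $a$. It can occur when $q$ is a small fraction of $n$.

**Remark 2.** The bound also applies with $Z$ present. Suppose that the data are normal, that $\|\gamma_0\|\le K$, and that $E(X_i\mid Z_i)=E(X_i\mid Z_{i,S})$ for a set $S$ of size at most $s$ containing the support of $\gamma_0$. Move $Z_{i,S}$ into $X_i$, and hold fixed the law of the remaining coordinates of $Z_i$ given $Z_{i,S}$. In this submodel those coordinates carry no information, and $\gamma$ and $\omega_Z$ remain supported on $S$. The move leaves $\sigma_G^2$ unchanged and changes $q_*$ by $O(s)$. So the threshold and the constant are sharp there as well. We make no efficiency claim at centers where many coordinates of $Z_i$ predict $X_i$ and could serve as instruments.

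## 4 Discussion

In the absence of sparsity, the effective dimension of the error-prone covariates is $\sum_jr_j^{-2}$. This number determines both whether root-$n$ inference is possible and its best precision under normality. Averaging $k$ independent replicates changes each $r_j^{-1}$ to $1+(r_j^{-1}-1)/k$, so the results also show how many replicates a study needs.

Three questions remain open here. We do not determine the best exponent above the threshold. We treat $D$ as known, and estimating an unstructured $D$ may move the threshold. Finally, Theorem 1 does not cover arbitrary fixed designs.

## Appendix A: Technical Lemmas

Assume the conditions of Theorem 1, with $n$ large. Write $W_i=A^T\xi_i$, and let $\Xi$ have rows $\xi_i^T$. For a symmetric $m\times m$ matrix $\Delta$ with $M(\Delta)=\Sigma+A^T\Delta A\succ0$, define

$$B(\Delta)=AM(\Delta)^{-1}A^T,\qquad \Pi(\Delta)=I-B(\Delta)\Delta=(I+B_0\Delta)^{-1},\qquad F(\Delta)=\Delta\Pi(\Delta),$$

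where $B_0=B(0)$. The matrix $F$ is symmetric, and the nonzero eigenvalues of $B_0$ are the $1/r_j$. With primes denoting evaluation at $\Delta'$, the resolvent identity gives

$$\begin{gathered}(B',\Pi')=\{I+B(\Delta'-\Delta)\}^{-1}(B,\Pi),\\ \Pi'-\Pi=-B'(\Delta'-\Delta)\Pi,\qquad F'-F=\Pi^T(\Delta'-\Delta)\Pi'.\end{gathered} \tag{A.1}$$

The quantities $B,\Pi,F,\hat H,\hat t,\hat\rho$ are invariant under whitening of $W_i$. In this appendix we may therefore assume $\Gamma=I$. Then $cI\preceq\Sigma\preceq I$, $D=I-\Sigma$, and $P=AA^T$ is a projection of rank $q$.

We insert the observations one at a time, along a path on which the resolvent is nearly a martingale. This is in the spirit of the method of characteristics (von Soosten and Warzel, 2019). Put

$$t_0=n-\operatorname{tr}B_0\ge n(1-\rho),\qquad \Delta_k=\frac1{t_0}\sum_{i\le k}\xi_i\xi_i^T-\frac knI,\qquad \hat\Delta=\frac{\Xi^T\Xi}{\hat t}-I .$$

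A subscript $k$ or a hat on $M,B,\Pi,F$ denotes evaluation at $\Delta_k$ or $\hat\Delta$. In particular, $M_n=W^TW/t_0-D$.

**Lemma 1.** *With probability at least $1-e^{-cn}$, $M_k\succeq cI$ for all $k\le n$.*

*Proof.* We adapt the barrier argument of Srivastava and Vershynin (2013), with the regularity shifts of Chafaï and Tikhomirov (2018). Choose a constant $0<\varepsilon<r_{\min}/2$ such that $\rho'=\rho/(1-\varepsilon/r_{\min})\le1-1/(2K)$. Let $Q_0=t_0(\Sigma-\varepsilon I)$ and $\varphi=\operatorname{tr}Q_0^{-1}$. Since $\sum_j(r_j-\varepsilon)^{-1}\le n-t_0+\varepsilon n\rho'$,

$$1+\varphi\le n(1+\varepsilon\rho')/t_0\le C. \tag{A.2}$$

Let $\eta=n^{-1/3}$. We construct $Q_k\succ0$ with nonincreasing $\operatorname{tr}Q_k^{-1}$. Starting from $Q_{k-1}$, add $\eta^{-1}I$ repeatedly until the inverse has norm at most $\eta$. Each addition lowers the trace of the inverse by at least $\eta/2$. Call the result $Q$, let $R=Q^{-1}$, and set

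$$\chi_k=\frac{W_k^TR^2W_k/\operatorname{tr}R^2}{1+W_k^TRW_k},\qquad \theta_k=(1-\sqrt\eta)^2\min(\chi_k,\eta^{-1/2}),\qquad Q_k=Q-\theta_kI+W_kW_k^T .$$

The matrix $(Q-\theta_kI)^{-1}$ commutes with $R$ and lies between $R$ and $R/(1-\sqrt\eta)$. By the Sherman–Morrison formula,

$$\operatorname{tr}Q_k^{-1}-\operatorname{tr}R\le\{\theta_k/(1-\sqrt\eta)-(1-\sqrt\eta)\chi_k\}\operatorname{tr}R^2\le0 .$$

Hence there are at most $2\varphi/\eta$ additions in total, and

$$Q_0+\sum_{i\le k}W_iW_i^T\succeq\Big(\sum_{i\le k}\theta_i-2\varphi n^{2/3}\Big)I .$$

Given the past, the numerator of $\chi_k$ has mean one and bounded variance. Also $W_k^TRW_k$ has mean at most $\varphi$ and variance at most $C\eta\varphi$, by (F1). So $\theta_k\ge0$ has conditional mean at least $(1+\varphi)^{-1}-o(1)$ and bounded conditional second moment.

Apply $e^{-x}\le1-x+x^2/2$, valid for $x\ge0$, and the maximal inequality for supermartingales. For any fixed $\varepsilon'>0$, with probability at least $1-e^{-cn}$,

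$$\sum_{i\le k}\theta_i\ge\frac k{1+\varphi}-\varepsilon'n\ge\frac{kt_0}n(1-\varepsilon\rho')-\varepsilon'n\quad\text{for all }k\le n,$$

where we used (A.2). Therefore

$$t_0M_k=Q_0+\sum_{i\le k}W_iW_i^T+t_0(\varepsilon-k/n)I\succeq\{t_0\varepsilon(1-\rho')-\varepsilon'n-2\varphi n^{2/3}\}I .$$

Taking $\varepsilon'$ small proves the lemma. ∎

Let $\tau_k=\operatorname{tr}B_k-\operatorname{tr}B_0$. Call time $k$ *regular* if

$$M_k\succeq cI,\qquad|\tau_k|\le n^{1/4},\qquad\Big\|\sum_{i\le k}W_iW_i^T\Big\|\le Cn .$$

Let $\nu$ be the first irregular time, with $\nu=\infty$ if there is none. Since $M_k\succeq M_{k-1}-I/n$, all matrices are defined up to and including time $\nu$.

Suppose that time $k-1$ is regular, and put

$$J=(I-B_{k-1}/n)^{-1},\qquad \zeta=\xi_k^TJB_{k-1}\xi_k-\operatorname{tr}B_0,\qquad N_k=-\frac Jn+\frac{J\xi_k\xi_k^TJ}{n+\zeta}.$$

Note that $n+\zeta\ge t_0\ge cn$. By Sherman–Morrison, $N_k=(\Delta_k-\Delta_{k-1})\{I+B_{k-1}(\Delta_k-\Delta_{k-1})\}^{-1}$. Thus (A.1) gives

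$$\begin{gathered}B_k=B_{k-1}-B_{k-1}N_kB_{k-1},\qquad \Pi_k=(I-B_{k-1}N_k)\Pi_{k-1},\\ F_k=F_{k-1}+\Pi_{k-1}^TN_k\Pi_{k-1},\qquad \xi_k^T\Pi_k=\frac{t_0}{n+\zeta}\,\xi_k^TJ\Pi_{k-1}.\end{gathered} \tag{A.3}$$

We write $E_{k-1}$ for expectation given the first $k-1$ observations. The symbol $O_L(b_n)$ denotes a variable whose conditional $L^d$ norm is $O(b_n)$ for every fixed $d$.

**Lemma 2.** *Let time $k-1$ be regular, and let $\Lambda$ depend only on the first $k-1$ observations. Then*

$$\operatorname{tr}(\Lambda N_k)=n^{-1}(\xi_k^T\Lambda\xi_k-\operatorname{tr}\Lambda)+O_L(n^{-3/2}\|\Lambda\|_*),$$

$$|E_{k-1}\operatorname{tr}(\Lambda N_k)|\le Cn^{-2}(1+|\tau_{k-1}|)\|\Lambda\|_* .$$

*If $\Lambda$ has rank one, the conditional sub-exponential norm of $\operatorname{tr}(\Lambda N_k)$ is at most $C\|\Lambda\|/n$.*

*Proof.* We have $\|J-I\|\le C/n$ and $E_{k-1}\zeta=\tau_{k-1}+O(1)$. By (F1), $\zeta=O_L(\sqrt n)$ and $\xi_k^TJ\Lambda J\xi_k=O_L(\|\Lambda\|_*)$. Together with $n+\zeta\ge cn$, these facts give the first and last claims. For the mean, use

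$$\frac1{n+\zeta}=\frac1n-\frac\zeta{n^2}+\frac{\zeta^2}{n^2(n+\zeta)}.$$

The first term, combined with $-\operatorname{tr}(\Lambda J)/n$, contributes $\operatorname{tr}\{\Lambda(J^2-J)\}/n=O(\|\Lambda\|_*/n^2)$. The third contributes $O(\|\Lambda\|_*/n^2)$. For the second, the covariance formula in (F1) gives $|\operatorname{cov}(\zeta,\xi_k^TJ\Lambda J\xi_k)|\le C\|\Lambda\|_*$, and the bound on $E_{k-1}\zeta$ completes the proof. ∎

**Lemma 3.** *The event $\Omega=\{\nu>n,\ |\hat t-t_0|\le n^{1/4}\}$ has probability $1-O(n^{-d})$ for every $d$. On $\Omega$, $\hat M\succeq cI$ and $\|\hat H\|\le C$. Moreover, $\hat\rho-\rho\to0$ in probability.*

*Proof.* By (A.3), $\tau_k-\tau_{k-1}=-\operatorname{tr}(B_{k-1}^2N_k)$. Before time $\nu$, the matrix $B_{k-1}^2$ has nuclear norm $O(n)$ and Frobenius norm $O(\sqrt n)$. By Lemma 2, the increment is $O_L(n^{-1/2})$, and its conditional mean is at most $C(1+|\tau_{k-1}|)/n$ in absolute value. Burkholder's and Gronwall's inequalities show that all moments of $\max_k|\tau_{k\wedge\nu}|$ are bounded. Lemma 1 and the standard bound on $\|W\|$ now give $\Pr(\nu\le n)=O(n^{-d})$.

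The same argument applies to $\operatorname{tr}\{ADA^T(B_k-B_0)\}$. We have

$$\operatorname{df}(t_0)=q+\operatorname{tr}(ADA^TB_n),\qquad n-t_0=q+\operatorname{tr}(ADA^TB_0).$$

So $t_0+\operatorname{df}(t_0)-n$ has bounded moments on $\{\nu>n\}$. The function $t+\operatorname{df}(t)$ has derivative at least one, so the same is true of $\hat t-t_0$. This proves the claim about $\Omega$. On $\Omega$ we have $\|\hat M-M_n\|\le Cn^{-3/4}$, which gives the two matrix bounds.

Now apply the argument with $(\Sigma,D)$ replaced by $(I-\ell D,\ell D)$, where $\ell=1+n^{-1/2}$. With $t_1=n-\operatorname{tr}(I-\ell D)^{-1}$, it gives $\operatorname{df}(\ell t_1)=n-t_1+O_P(1)$. Taylor expansion yields

$$t_0-t_1=\sqrt n(\rho-1+t_0/n)+O(1),\qquad \ell t_1-t_0=\sqrt n(1-\rho)+O(1).$$

By (3), on $\Omega$ we have $\operatorname{df}'=O(1)$ and $\operatorname{df}''=O(1/n)$ within $C\sqrt n$ of $t_0$. Expanding $\operatorname{df}(\ell t_1)-\operatorname{df}(t_0)$ gives $\{1+\operatorname{df}'(\hat t)\}(1-\rho)=t_0/n+o_P(1)$, as required. ∎

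**Lemma 4.** *Let $x,y\in\mathbb R^m$ be nonrandom, with bounded norms.*

*(a) For $1\le u\le cn$, $\Pr\{\Omega,\ |x^T\hat Fy|>C\sqrt{u/n}\}\le Ce^{-u}$.*

*(b) If $\xi_i^Tx=V_i$ and $\xi_i^Ty=e_i$, then $\sqrt n\,x^T\hat Fy/\sigma\to N(0,1)$.*

*Proof.* Let $\nu'$ be the first time $k$ that is irregular, or at which $\sum_{i\le k}(\xi_i^Tx)^2>2n\|x\|^2$ or $\sum_{i\le k}(\xi_i^Ty)^2>2n\|y\|^2$. By Bernstein's inequality, $\Pr(\nu>n,\nu'\le n)\le2e^{-cn}$. Put $x_k=\Pi_kx$ and $y_k=\Pi_ky$. Since $x_k=x-B_kP\Delta_kx$, the norms of $x_k$ and $y_k$ are bounded for $k<\nu'$.

On $\Omega\cap\{\nu'>n\}$, the same formula shows that $\|\Xi\Pi_nx\|$ and $\|\Xi\hat\Pi x\|$ are at most $C\sqrt n$, and likewise for $y$. Also $\hat\Delta-\Delta_n=(1/\hat t-1/t_0)\Xi^T\Xi$, with $|1/\hat t-1/t_0|\le Cn^{-7/4}$. Hence (A.1) gives

$$|x^T(\hat F-F_n)y|\le Cn^{-3/4},\qquad \|\Xi(\hat\Pi-\Pi_n)x\|+\|\Xi(\hat\Pi-\Pi_n)y\|\le Cn^{-1/4}. \tag{A.4}$$

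By (A.3), $x^TF_ny=\sum_kx_{k-1}^TN_ky_{k-1}$. Stop this sum at $\nu'$. By Lemma 2, the conditional means add up to $O(n^{-3/4})$, and each term has sub-exponential norm $O(1/n)$. Bernstein's inequality for martingales proves (a).

For (b) we follow three quantities up to time $\nu'$. In each step abbreviate $B=B_{k-1}$, $N=N_k$ and $w=BJ\xi_k/\sqrt{n+\zeta}$.

First, let $\phi_k=\operatorname{tr}(B_k^2)/n$. We have $\|w\|^2=\phi_{k-1}+O_L(n^{-1/2})$ and $BNB=ww^T-B^2J/n$. Hence

$$n(\phi_k-\phi_{k-1})=-2\operatorname{tr}(B^3N)+\|BNB\|_F^2=\phi_{k-1}^2+O_L(n^{-1/2}).$$

The solution of $\phi'=\phi^2$ with $\phi(0)=\rho$ is $\rho/(1-\rho v)$, which is bounded for $v\in[0,1]$. The $\phi_k$ are bounded before $\nu'$. Gronwall's inequality gives $\phi_k=\rho/(1-\rho k/n)+o_P(1)$ uniformly in $k<\nu'$.

Second,

$$x_k^Ty_k-x_{k-1}^Ty_{k-1}=-x_{k-1}^T(NB+BN)y_{k-1}+(BNx_{k-1})^T(BNy_{k-1}).$$

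The last term equals $n^{-1}\phi_{k-1}(\xi_k^Tx_{k-1})(\xi_k^Ty_{k-1})+O_L(n^{-3/2})$. By Lemma 2, the whole increment has conditional mean $n^{-1}\phi_{k-1}x_{k-1}^Ty_{k-1}+O(n^{-3/2})$ and conditional variance $O(n^{-2})$. Doob's and Gronwall's inequalities give, uniformly in $k<\nu'$,

$$x_k^Ty_k=\frac{x^Ty}{1-\rho k/n}+o_P(1). \tag{A.5}$$

The same holds for the pairs $(x,x)$ and $(y,y)$.

Third, row $j$ of $B$ has norm at most $CP_{jj}^{1/2}$. Lemma 2 and Burkholder's inequality give

$$E\max_k\|x_{k\wedge\nu'}-x\|_4^4\le Cn^{-2}\sum_jP_{jj}^2\le C/n,$$

and likewise for $y$.

By (F1), $\sigma_0^2-\sigma_G^2=\sum_j\kappa_jx_j^2y_j^2$. For an independent copy $\xi$ of $\xi_1$, the last two displays and (F1) therefore give

$$\operatorname{var}\{(\xi^Tx_k)(\xi^Ty_k)\mid x_k,y_k\}=\frac{\sigma_G^2}{(1-\rho k/n)^2}+\sigma_0^2-\sigma_G^2+o_P(1), \tag{A.6}$$

uniformly in $k<\nu'$. Finally, Lemma 2 and (A.4) give

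$$\sqrt n\,x^T\hat Fy=n^{-1/2}\sum_{k\le n\wedge\nu'}\{(\xi_k^Tx_{k-1})(\xi_k^Ty_{k-1})-x_{k-1}^Ty_{k-1}\}+o_P(1).$$

The summands are martingale differences with bounded fourth moments. Since $\int_0^1(1-\rho v)^{-2}dv=(1-\rho)^{-1}$, the average of (A.6) is $\sigma^2+o_P(1)$. The martingale central limit theorem proves (b). ∎

**Lemma 5.** *Take $x,y$ as in Lemma 4(b), and put $g_i=(n/t_0)(\xi_i^T\Pi_nx,\ \xi_i^T\Pi_ny)$ and $m_{jl}=n^{-1}\sum_ig_{i1}^jg_{i2}^l$. Then $m_{40}+m_{04}=O_P(1)$ and, up to $o_P(1)$,*

$$(m_{20},m_{02},m_{11})=\frac{(EV_i^2,\ Ee_i^2,\ EV_ie_i)}{1-\rho},\qquad m_{22}-m_{11}^2=\frac{\sigma_G^2}{(1-\rho)^2}+\sigma_0^2-\sigma_G^2 .$$

*Proof.* Let $\mathcal A_i$ be the event that the sample without observation $i$ passes, at time $n-1$, the conditions defining $\nu'$. This event is symmetric in the remaining observations. By Lemma 3 and a union bound, all the $\mathcal A_i$ hold with probability tending to one. The variables $\tilde g_i=g_i1_{\mathcal A_i}$ are exchangeable, and by the last identity in (A.3) all their moments are bounded.

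That identity and $\|x_{n-1}-x_{n-2}\|+\|y_{n-1}-y_{n-2}\|=O_P(n^{-1/2})$ give

$$\tilde g_n=(\xi_n^Tx_{n-2},\ \xi_n^Ty_{n-2})+o_P(1).$$

Exchanging observations $n-1$ and $n$ gives the same approximation for $\tilde g_{n-1}$, with $\xi_{n-1}$ in place of $\xi_n$. The two approximations are independent given the first $n-2$ observations. They have bounded moments on $\{\nu'>n-2\}$, and (A.5) and (A.6) give their conditional moments.

Let $f$ be one of the four monomials, and let $\bar f$ be the asserted value of its average. Uniform integrability gives $E[\{f(\tilde g_{n-1})-\bar f\}\{f(\tilde g_n)-\bar f\}]\to0$. By exchangeability, $n^{-1}\sum_if(\tilde g_i)-\bar f\to0$ in $L^2$. ∎

## Appendix B: Proofs Regarding the Test and the Confidence Interval

### B.1 An Identity

We no longer assume $\Gamma=I$. For $u,v\in\mathbb R^m$ and $b\in\mathbb R^q$, put

$$\mathcal Q(\Delta)=u^T(I+\Delta)v-\{A^T(I+\Delta)u-b\}^TM(\Delta)^{-1}A^T(I+\Delta)v .$$

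This is the stationary value, over $\alpha,\alpha'\in\mathbb R^q$, of

$$(u-A\alpha)^T(I+\Delta)(v-A\alpha')-\alpha^TD\alpha'+b^T\alpha'.$$

At $\Delta=0$, the residuals at the stationary point are

$$x=u-A\Sigma^{-1}(A^Tu-b),\qquad y=v-A\Sigma^{-1}A^Tv .$$

Measuring $\alpha$ and $\alpha'$ from that point turns the function into $\mathcal Q(0)+\alpha^T\Sigma\alpha'+(x-A\alpha)^T\Delta(y-A\alpha')$. Therefore

$$\mathcal Q(\Delta)=\mathcal Q(0)+x^TF(\Delta)y, \tag{B.1}$$

and the residuals for general $\Delta$ are $\Pi(\Delta)x$ and $\Pi(\Delta)y$. In terms of the data,

$$\mathcal Q(\hat\Delta)=\hat t^{-1}(\Xi u)^T(I-\hat H)\Xi v+b^T\hat RW^T\Xi v .$$

### B.2 Proof of Theorem 1

Let $G=\operatorname{cov}(Z_i)-\operatorname{cov}(Z_i,X_i)\Sigma^{-1}\operatorname{cov}(X_i,Z_i)$, so that $G\succeq I/K$. Let $Z_{\cdot j}$ be column $j$ of $Z$, let $w,w'$ be unit vectors, and put

$$\tilde\psi=a^T\hat RW^T(Y-Z\gamma_0)+\omega_Z^T(\hat g-\hat G\gamma_0).$$

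We use (B.1) in four cases. In each, $x$ and $y$ have bounded norms.

| $\Xi u$ | $b$ | $\Xi v$ | $\mathcal Q(\hat\Delta)$ | $\mathcal Q(0)$ |
|---|---|---|---|---|
| $Zw$ | $0$ | $Zw'$ | $w^T\hat Gw'$ | $w^TGw'$ |
| $Z_{\cdot j}$ | $0$ | $Y-Z\gamma_0$ | $(\hat g-\hat G\gamma_0)_j$ | $0$ |
| $Z\omega_Z$ | $a$ | $Z_{\cdot j}$ | $(\hat G\omega_Z-\hat h)_j$ | $0$ |
| $Z\omega_Z$ | $a$ | $Y-Z\gamma_0$ | $\tilde\psi$ | $\psi_0$ |

In the last row, $\xi_i^Tx=V_i$ and $\xi_i^Ty=e_i$. Lemma 4(b) gives $\sqrt n(\tilde\psi-\psi_0)/\sigma\to N(0,1)$. If $Z$ is absent, then $\hat\psi=\tilde\psi$.

Suppose that $Z$ is present. Apply Lemma 4(a) to the second and third rows, with $u=2\log(p\vee n)$. With probability tending to one, $\gamma_0$ and $\omega_Z$ are feasible in (5).

Next apply Lemma 4(a) to the first row, over $1/4$-nets of the $s$-sparse unit vectors, with $u$ a large multiple of $s\log(p\vee n)$. This gives $\sup|w^T(\hat G-G)w'|=o_P(1)$ over such vectors. The same nets give $\sup\|Zw\|\le C\sqrt n$ with probability tending to one.

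A vector $v$ with $\|v\|_1\le2\sqrt s\|v\|$ is a sum of $s$-sparse vectors whose norms add up to at most $3\|v\|$. To see this, sort its entries by magnitude and split them into blocks. Thus, with probability tending to one, all such $v$ satisfy

$$v^T\hat Gv\ge c\|v\|^2,\qquad\|Zv\|\le C\sqrt n\|v\|.$$

By feasibility and $\ell_1$-minimality, both $v=\hat\gamma-\gamma_0$ and $v=\hat\omega_Z-\omega_Z$ are of this type, and $\|\hat Gv\|_\infty\le2\lambda$. So $c\|v\|^2\le2\lambda\|v\|_1$, and

$$\|v\|_1\le Cs\lambda,\qquad \|Zv\|\le C\sqrt{ns}\,\lambda=o(n^{1/4}). \tag{B.2}$$

Direct calculation now gives

$$\hat\psi-\tilde\psi=(\hat h-\hat G\omega_Z)^T(\hat\gamma-\gamma_0)+(\hat\omega_Z-\omega_Z)^T(\hat g-\hat G\hat\gamma)=O_P(s\lambda^2)=o_P(n^{-1/2}).$$

This proves asymptotic normality.

For the variance estimator, take $x,y$ from the last row of the table. Then

$$\hat V=\Xi\hat\Pi x+(I-\hat H)Z(\hat\omega_Z-\omega_Z),\qquad \hat e=\Xi\hat\Pi y-(I-\hat H)Z(\hat\gamma-\gamma_0).$$

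By (A.4), (B.2) and Lemma 3, these differ from $\Xi\Pi_nx$ and $\Xi\Pi_ny$ by $o_P(n^{1/4})$ in Euclidean norm. The differences are therefore $o_P(1)$ in the empirical $L^4$ norm, and $\hat m_{jl}=m_{jl}+o_P(1)$ for the four moments used. Lemmas 3 and 5 give

$$\hat\sigma^2=\frac{\sigma_G^2}{(1-\rho)^2}+\sigma_0^2-\sigma_G^2-\frac{\rho\,\sigma_G^2}{(1-\rho)^2}+o_P(1)=\sigma^2+o_P(1).\qquad∎$$

## Appendix C: Proofs Regarding the Lower Bound

We perturb the covariance matrix in hidden random directions. Such priors are common in functional estimation (e.g., Verzelen and Gassiat, 2018), as are polynomial extrapolation arguments (Lepski, Nemirovski and Spokoiny, 1999). Here the prior is chosen to be conjugate, so that integrating it out leaves an exact normal variance components model. Its information produces the geometric series, whose terms resemble the variances of higher-order influence functions (Robins et al., 2008).

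Constants may now depend on $K$ and $\delta$. Those written $C_K$ depend on $K$ only.

### C.1 Reduction

At the center, the covariance matrix of $(W_i,Y_i)$ has eigenvalues bounded above and away from zero. Whiten by this matrix to obtain $\xi_i\in\mathbb R^{q+1}$, with $W_i=A^T\xi_i$.

The parameters are smooth functions of the covariance matrix:

$$\Sigma'=\operatorname{cov}(W_i)-D,\qquad\beta=\Sigma'^{-1}E(W_iY_i),\qquad\sigma_\epsilon'^2=EY_i^2-\beta^T\Sigma'\beta .$$

So there is a constant $\delta'>0$, which we take small, such that each law $\xi_i\sim N(0,I+\Delta)$ with $\|\Delta\|\le\delta'$ comes from a point of $\mathcal N_\delta$. Apply (B.1) with $u=0$, $b=a$ and $\xi_i^Tv=Y_i$. It gives

$$a^T\beta=\psi_0+x^TF(\Delta)y,\qquad \|x\|^2\|y\|^2+(x^Ty)^2=\sigma_G^2 .$$

Rotate coordinates so that $(xy^T+yx^T)/2=\operatorname{diag}(c_1,c_2,0,\dots,0)$. Then

$$a^T\beta=\psi_0+c_1F_{11}+c_2F_{22},\qquad \kappa:=c_1^2+c_2^2=\sigma_G^2/2. \tag{C.1}$$

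Write the data matrix as $(z_1,z_2,\mathsf G)$, where $\mathsf G$ is $n\times(q-1)$ with rows $g_i^T$.

Let $B_g$ be the lower right $(q-1)\times(q-1)$ block of $B_0$. Let $\bar B$ be the same block of $B_0$ plus the projection onto its one-dimensional kernel. Then $I\preceq\bar B\preceq C_KI$. Put

$$b=\operatorname{tr}\bar B/n,\qquad \bar\rho=\operatorname{tr}\bar B^2/n .$$

Both $\rho$ and $\operatorname{tr}(B_g\bar B)/n$ equal $\bar\rho+O(1/n)$.

### C.2 A Conjugate Prior

Fix a small constant $\eta_*>0$. For $l=1,\dots,L$ put

$$\eta_l=\eta_*(1+l/L),\qquad \alpha_l=1-\eta_lb,\qquad s_l=\eta_l/\alpha_l,$$

$$R_l=\{n(\bar B^{-1}-\eta_lI)+s_l\mathsf G^T\mathsf G\}^{-1},\qquad H_l=\mathsf GR_l\mathsf G^T .$$

Also put $H_0=I$. For small $\eta_*$ we have $\eta_*\le s_l\le4\eta_*$ and $\alpha_l=1/(1+s_lb)$. For every $\mathsf G$,

$$0\prec R_l\preceq(C/n)I,\qquad 0\preceq H_l\preceq CI,\qquad \|\mathsf GR_l\|\le C/\sqrt n. \tag{C.2}$$

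Introduce $2L$ vectors $u_{kl}\in\mathbb R^{q-1}$, $k=1,2$. Give $(\mathsf G,u)$ the joint density proportional to

$$\exp\Big(-\tfrac12\|\mathsf G\|_F^2-\tfrac12\sum_{k,l}u_{kl}^TR_l^{-1}u_{kl}\Big).$$

Three facts can be read from this density.

* Given $u$, the rows of $\mathsf G$ are independent $N\{0,(I+\Theta)^{-1}\}$, where $\Theta=\sum_{k,l}s_lu_{kl}u_{kl}^T$.
* Given $\mathsf G$, the $u_{kl}$ are independent $N(0,R_l)$.
* Relative to the standard normal law, $\mathsf G$ has density proportional to $e^\Psi$, where $\Psi=\sum_l\log\det R_l$.

**Lemma 6.** *With probability at least $1-e^{-cn}$, the following hold for all $l,l'\ge1$, with errors $O(n^{-1/2})$:*

$$\operatorname{tr}R_l\approx b,\qquad \operatorname{tr}(B_gR_l)\approx\bar\rho,\qquad \frac{\operatorname{tr}H_l}n\approx\alpha_lb,\qquad \frac{\operatorname{tr}(H_lH_{l'})}n\approx\alpha_l\alpha_{l'}b^2+\frac{\alpha_l^2\alpha_{l'}^2\bar\rho}{1-\bar\rho\eta_l\eta_{l'}}.$$

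*Proof.* Drop the index $l$, and use primes for $l'$. Differentiation and (C.2) give

$$\|dR\|_F\le Cn^{-3/2}\|d\mathsf G\|_F,\qquad\|dH\|_F\le Cn^{-1/2}\|d\mathsf G\|_F .$$

Hence, for fixed $\Lambda$ of bounded norm, the functions $n\operatorname{tr}(\Lambda R)$, $n^2\operatorname{tr}(RR')$, $\operatorname{tr}H$ and $\operatorname{tr}(HH')$ are $C$-Lipschitz in $\mathsf G$. Likewise $\Psi$ is $CL$-Lipschitz.

By (F2), the density of $\mathsf G$ has second moment at most $e^{CL^2}$ under the standard normal law. By (F2) again and the Cauchy–Schwarz inequality, each of these functions is within $\sqrt n$ of its standard normal mean, except with probability $e^{CL^2-cn}$. It remains to compute those means. In the rest of this proof, $\mathsf G$ is standard normal.

Let $R_{(1)}$ omit row 1, and let $R_{(12)}$ omit rows 1 and 2. They differ from $R$ by $O(1/n)$ in nuclear norm, and $Rg_1=R_{(1)}g_1/(1+sg_1^TR_{(1)}g_1)$. By (F1), a quadratic form in $g_1$ with an independent matrix of norm $O(n^{-j})$ equals its trace up to $O(n^{1/2-j})$ in every $L^d$.

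Put $\tilde\alpha=1/(1+sE\operatorname{tr}R)$. Taking traces in $\Lambda RR^{-1}=\Lambda$ and using exchangeability of the rows gives

$$n^{-1}\operatorname{tr}\Lambda=E\operatorname{tr}[\Lambda R\{\bar B^{-1}+s(\tilde\alpha-\alpha)I\}]+O(n^{-1/2}).$$

Replacing $\Lambda$ by $\{\bar B^{-1}+s(\tilde\alpha-\alpha)I\}^{-1}\Lambda$ yields

$$E\operatorname{tr}(\Lambda R)=n^{-1}\operatorname{tr}[\{\bar B^{-1}+s(\tilde\alpha-\alpha)I\}^{-1}\Lambda]+O(n^{-1/2}).$$

For $\Lambda=I$ this gives $|E\operatorname{tr}R-b|\le C_Ks^2|E\operatorname{tr}R-b|+O(n^{-1/2})$. If $\eta_*$ is small, it follows that $\tilde\alpha=\alpha+O(n^{-1/2})$. Thus $E\operatorname{tr}(\Lambda R)=\operatorname{tr}(\Lambda\bar B)/n+O(n^{-1/2})$, which proves the first two claims.

Next, $R-\bar B/n=-sR(\mathsf G^T\mathsf G-n\alpha I)\bar B/n$. Therefore

$$nE\operatorname{tr}(R'R)=E\operatorname{tr}(R'\bar B)-snE(g_1^T\bar BR'Rg_1)+sn\alpha E\operatorname{tr}(\bar BR'R).$$

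Removing row 1 from both resolvents gives

$$E(g_1^T\bar BR'Rg_1)=\alpha E\operatorname{tr}(\bar BR'R)-\alpha\eta'\bar\rho\,E\operatorname{tr}(R'R)+O(n^{-3/2}).$$

Since $s\alpha=\eta$, we obtain $nE\operatorname{tr}(R'R)=\bar\rho/(1-\bar\rho\eta\eta')+O(n^{-1/2})$.

Finally, the entries of $H$ satisfy, in every $L^d$,

$$H_{11}=\frac{g_1^TR_{(1)}g_1}{1+sg_1^TR_{(1)}g_1}=\alpha b+O(n^{-1/2}),$$

$$H_{12}=\frac{g_1^TR_{(12)}g_2}{(1+sg_1^TR_{(1)}g_1)(1+sg_2^TR_{(12)}g_2)}=\alpha^2g_1^TR_{(12)}g_2+O(n^{-1}).$$

Substituting into $n^{-1}E\operatorname{tr}H=EH_{11}$ and $n^{-1}E\operatorname{tr}(HH')=E(H_{11}H'_{11})+(n-1)E(H_{12}H'_{12})$ proves the last two claims. ∎

Let $\mathsf U$ be the matrix with columns $u_{kl}$. Let $\mathcal G$ be the event that all entries of $\mathsf U^T\mathsf U-bI$ and $\mathsf U^TB_g\mathsf U-\bar\rho I$ are at most $n^{-2/5}$ in absolute value. This event depends only on $u$. Lemma 6, together with (F1) applied given $\mathsf G$, shows that $\Pr(\mathcal G^c)=O(n^{-d})$ for every $d$. On $\mathcal G$ we have $\|\Theta\|\le C_K\eta_*\le\delta'/2$ if $\eta_*$ is small.

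### C.3 A Least Favorable Family

Let $\mathsf N$ be a sum of $L$ independent geometric variables, the $l$th taking the value $j\ge1$ with probability $(1-\eta_l)\eta_l^{j-1}$. Put $p_j=\Pr(\mathsf N>j)$. Then $0\le p_j\le1$, and $p_j=1$ for $j<L$.

The generating function $\sum_jp_jz^j=(1-Ez^{\mathsf N})/(1-z)$ is rational, vanishes at infinity, and has simple poles at the $1/\eta_l$. Hence $p_j=\sum_l\pi_l\eta_l^j$ for some numbers $\pi_l$. The equations for $j<L$ identify these as Lagrange weights:

$$\pi_l=\prod_{l'\ne l}\frac{1-\eta_{l'}}{\eta_l-\eta_{l'}},\qquad \sum_l|\pi_l|\le\frac{(2L/\eta_*)^{L-1}}{(L-1)!}\le(2e/\eta_*)^L .$$

Define

$$w_l=-\pi_l/\alpha_l^2\quad(l\ge1),\qquad w_0=1-b\sum_{l\ge1}w_l\alpha_l,\qquad \mathcal S=1+\sum_{j\ge0}\bar\rho^{\,j+1}p_j .$$

Choose $c_0$ so small that $\sum_{l\ge0}|w_l|\le n^{1/30}$ for large $n$. Then $1\le\mathcal S\le Cn^{1/30}$, and

$$\mathcal S\ge\sum_{j=0}^L\bar\rho^{\,j}=\{1+o(1)\}\sum_{j=0}^L\rho^j. \tag{C.3}$$

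Let $\bar v=n^{-2/5}$ and $h_0=n^{-9/20}$. For $|h|\le h_0$ put

$$v_{kl}=\bar v+hc_kw_l\quad(l=0,\dots,L),\qquad f_k=\sum_{l\ge1}v_{kl}^{1/2}u_{kl}.$$

All the $v_{kl}$ lie in $[0,2\bar v]$ for large $n$. Given $(\mathsf G,u)$, draw independently

$$z_k\sim N\{\mathsf Gf_k,\ (1+v_{k0})I\},\qquad k=1,2 .$$

Given $u$ and $h$, the rows of $(z_1,z_2,\mathsf G)$ are then independent $N(0,I+\Delta)$ for a matrix $\Delta=\Delta(u,h)$.

*The target.* Work on $\mathcal G$. Pad $f_k$, $\mathsf U$ and $\Theta$ with zeros in the first two coordinates, and put $\mathsf C=(I+\Theta)^{-1}$. Since $\|f_k\|^2\le CL\bar v$, we have

$$\Delta=\mathsf C-I+O\{(L\bar v)^{1/2}\},\qquad \Delta_{\cdot k}=\mathsf Cf_k+O(L\bar v),\qquad \Delta_{kk}=v_{k0}+f_k^T\mathsf Cf_k .$$

In particular $\|\Delta\|\le\delta'$, so the law comes from $\mathcal N_\delta$. Use $F=\Delta-\Delta(I+B_0\Delta)^{-1}B_0\Delta$ and the identity

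$$\mathsf C-\mathsf C\{I+B_0(\mathsf C-I)\}^{-1}B_0\mathsf C=\{I+(I-B_0)\Theta\}^{-1}(I-B_0).$$

They give

$$F_{kk}=v_{k0}+f_k^T\{I+(I-B_0)\Theta\}^{-1}(I-B_0)f_k+O\{(L\bar v)^{3/2}\}.$$

Write $\Theta=\mathsf U\mathsf S\mathsf U^T$, where $\mathsf S$ is diagonal with entries $s_l$. Let $\Upsilon=\mathsf U^T(I-B_0)\mathsf U=(b-\bar\rho)I+O(Ln^{-2/5})$. Then

$$\mathsf U^T\{I+(I-B_0)\Theta\}^{-1}(I-B_0)\mathsf U=(I+\Upsilon\mathsf S)^{-1}\Upsilon .$$

Consequently $F_{kk}=v_{k0}+\sum_{l\ge1}v_{kl}\chi_l+o(n^{-1/2})$, where

$$\chi_l=\frac{b-\bar\rho}{1+s_l(b-\bar\rho)}=\alpha_lb-\frac{\alpha_l^2\bar\rho}{1-\bar\rho\eta_l}.$$

Our choice of weights gives $w_0+\sum_{l\ge1}w_l\chi_l=1+\sum_l\pi_l\bar\rho/(1-\bar\rho\eta_l)=\mathcal S$. By (C.1), uniformly on $\mathcal G$ and in $h$,

$$a^T\beta=\ell(h)+o(n^{-1/2}),\qquad \ell(h)=\ell_0+h\kappa\mathcal S, \tag{C.4}$$

where $\ell_0$ is nonrandom and $\ell(h)$ is bounded.

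*The information.* Integrate out $u$. The law of $\mathsf G$ does not depend on $h$. Given $\mathsf G$, the vectors $z_1,z_2$ are independent and exactly normal, with mean zero and covariance matrices $I+\sum_{l\ge0}v_{kl}H_l\succeq I$. The Fisher information for $h$ is therefore at most

$$\frac\kappa2\,E\Big\|\sum_{l\ge0}w_lH_l\Big\|_F^2=\frac{n\kappa}2\Big\{1+\sum_{j\ge0}\bar\rho^{\,j+1}p_j^2+o(1)\Big\}\le\frac{n\kappa\mathcal S}2\{1+o(1)\}. \tag{C.5}$$

The equality uses Lemma 6, (C.2) and $(\sum_l|w_l|)^2n^{-1/2}\to0$. The inequality uses $p_j^2\le p_j$.

### C.4 Proof of Theorem 2

We may restrict attention to estimators $T$ with values in $[-2K,2K]$. Give $h$ the prior in (F3), independently of $u$. Since $h_0^{-2}=o(n)$, (C.5) yields

$$E\{T-\ell(h)\}^2\ge\frac{\kappa^2\mathcal S^2}{\tfrac12n\kappa\mathcal S\{1+o(1)\}}=\{1-o(1)\}\frac{\sigma_G^2\mathcal S}{n}.$$

By (C.4), the left side is at most

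$$\Big[\Big\{\sup_{\mathcal N_\delta}E(T-a^T\beta)^2\Big\}^{1/2}+o(n^{-1/2})\Big]^2+C\Pr(\mathcal G^c).$$

The risk bound follows from (C.3).

For intervals, let $h_1=(1-2\alpha)(n\kappa\mathcal S)^{-1/2}$, which is below $h_0$ for large $n$. By (C.5), the total variation distance between the laws of the data at $h=0$ and $h=h_1$ is at most $(1-2\alpha)/2$.

At each of these two values, the interval comes within $o(n^{-1/2})$ of $\ell(h)$ with probability at least $1-\alpha-o(1)$. So at $h=0$, with probability at least $(1-2\alpha)/2-o(1)$, the event $\mathcal G$ holds and the interval comes that close to both $\ell(0)$ and $\ell(h_1)$. These two points are $(1-2\alpha)(\kappa\mathcal S/n)^{1/2}$ apart. This proves the length bound. ∎

### C.5 Proof of Corollary 2

Parts (b) and (c), and the lower bound in (a), follow by summing the geometric series in Theorem 2.

For the upper bound in (a), the values of $\rho$ and $\sigma_G^2$ vary by $O(\delta)$ over $\mathcal N_\delta$. For small $\delta$, Theorem 1 therefore applies along any sequence in $\mathcal N_\delta$, with a larger constant $K$. Let $\bar\psi$ be the truncated estimator. Without $Z$ we have $\hat\psi-\psi_0=x^T\hat Fy$, so Lemmas 3 and 4(a) show that $n(\bar\psi-\psi_0)^2$ is uniformly integrable. Its mean is thus $\sigma^2+o(1)=\sigma_G^2/(1-\rho)+o(1)$, evaluated along that sequence. Letting $\delta\downarrow0$ completes the proof. ∎
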